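# A projection property for 2-canonical bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every Coxeter graph, the ideal of the Hecke algebra defining the generalized Temperley–Lieb algebra is spanned by 2-canonical basis elements. The other elements of the 2-canonical basis project to a basis of the quotient with nonnegative structure constants.

## Introduction

The Hecke algebra of a Coxeter graph $X$ has a quotient $TL(X)$, the generalized Temperley–Lieb algebra, with a basis indexed by the set $W_c$ of fully commutative elements [8]. In type $A$, Fan and Green [7] proved that the Kazhdan–Lusztig element $C'_w$ maps to a Temperley–Lieb diagram if $w\in W_c$, and to zero otherwise. Green and Losonczy [10] equipped every $TL(X)$ with an IC basis. In [11] they raised the question of whether this basis is always a projection of the Kazhdan–Lusztig basis, and they conjectured that its structure constants are nonnegative.

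Both statements hold when the kernel of the quotient map is spanned by Kazhdan–Lusztig elements, by [11, Proposition 1.2.3] and [4]. This happens in types $A$ and $B$, but it fails already in type $D_4$ [12]. Shi [21] showed that, among connected finite and affine graphs, $W_c$ is a union of Kazhdan–Lusztig cells only for the unbranched graphs other than $\widetilde F_4$. The projection property was nevertheless proved combinatorially in type $D$ by Losonczy [19], and both statements were proved for star reducible graphs by Green [9]. In type $A$, Elias [3] lifted the quotient map to Soergel bimodules.

In this paper we show that the obstruction disappears in characteristic 2. Our main result, Theorem 3.1.2, states that for **every** Coxeter graph the kernel is spanned by the 2-canonical basis elements indexed by $W\setminus W_c$. The remaining elements therefore project to a basis of $TL(X)$ with nonnegative structure constants, and $W_c$ is always a union of two-sided 2-cells. We compute this basis by ranks of explicit matrices of determinants. We also show that it is the IC basis in types $A$, $D$ and $E$, and that the main result is false in every other characteristic. In general our basis differs from the IC basis, so what we prove is a modular form of the two statements of [11], and not those statements as worded there.

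The proof rests on a formula that evaluates certain Soergel diagrams in characteristic 2 inside an exterior algebra. He and Williamson [13] gave an earlier formula, of a different kind, for entries of intersection forms. Our use of exterior algebras is reminiscent of odd Khovanov homology [20].

## 1. Preliminaries

### 1.1 Generalized Temperley–Lieb algebras

Throughout, $X$ is a Coxeter graph with finitely many nodes and $(W,S)$ is its Coxeter system. We write $\ell$ for the length function, $\le$ for the Bruhat order, and $m(s,t)$ for the order of $st$. A pair $\{s,t\}$ with $m(s,t)\ge3$ is a *bond*. For a finite bond, $w_{st}$ is the longest element of $\langle s,t\rangle$.

Put $\mathcal A=\mathbb Z[v,v^{-1}]$ and $\delta=v+v^{-1}$. The Hecke algebra $\mathcal H$ has the $\mathcal A$-basis $\widetilde T_w=v^{-\ell(w)}T_w$, where $\widetilde T_s^{\,2}=1+(v-v^{-1})\widetilde T_s$. It also has a bar involution and the Kazhdan–Lusztig basis $\{C'_w\}$ of [16]. In particular,
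$$C'_s=\widetilde T_s+v^{-1},\qquad C'_{w_{st}}=\sum_{x\in\langle s,t\rangle}v^{\ell(x)-m(s,t)}\,\widetilde T_x .$$

**Definition 1.1.1.** Let $J$ be the two-sided ideal of $\mathcal H$ generated by the $C'_{w_{st}}$ for all finite bonds. Set $TL(X)=\mathcal H/J$, let $\theta:\mathcal H\to TL(X)$ be the quotient map, and put $b_s=\theta(C'_s)$.

**Definition 1.1.2.** An element $w$ is *complex* if $w=xw_{st}y$ for some finite bond, with lengths adding. The other elements form the set $W_c$. They are the elements whose reduced expressions differ only by commutations [22]. For $w\in W_c$ with reduced expression $s_1\cdots s_n$, put $b_w=b_{s_1}\cdots b_{s_n}$.

**Theorem 1.1.3** (Graham, Green–Losonczy). *The elements $\theta(\widetilde T_w)$, $w\in W_c$, form an $\mathcal A$-basis of $TL(X)$. For each $x\in W$, the expansion of $\theta(\widetilde T_x)$ in this basis involves only elements $w\le x$. The bar involution descends to $TL(X)$.*

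*Proof.* See [8, Theorem 6.2] and [10, Lemmas 1.4 and 1.5]. ∎

The *IC basis* $\{c_w:w\in W_c\}$ of [10] is determined by two conditions: $c_w$ is bar-invariant, and $c_w-\theta(\widetilde T_w)$ is a $v^{-1}\mathbb Z[v^{-1}]$-combination of the above basis.

### 1.2 The 2-canonical basis

Let $k$ be a field. Its characteristic is arbitrary in §1.

**Definition 1.2.1.** A *Cartan matrix* for $X$ over $k$ is a matrix $(a_{st})_{s,t\in S}$ with $a_{ss}=2$ that satisfies [2, Assumption 1.1]. That is, whenever $s\ne t$ and $m=m(s,t)$ is finite, the two-coloured quantum binomial coefficients $\left[{m\atop j}\right]$, $0<j<m$, vanish at $(-a_{st},-a_{ts})$.

The condition says that $a_{st}=a_{ts}=0$ if $m=2$, and that $a_{st}a_{ts}=1$ if $m=3$. The binomial coefficients are integer polynomials. They vanish for the matrix $(-2\cos(\pi/m(s,t)))$, whose entries are algebraic integers. Reducing modulo a prime above 2, we see that every $X$ has a Cartan matrix in characteristic 2. For the Weyl group of a Kac–Moody group, one may also reduce the generalized Cartan matrix.

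Fix a Cartan matrix. Let $V$ be the vector space with basis $\{\omega_s,z_s:s\in S\}$, and define
$$\alpha_s=z_s+\sum_{r\in S}a_{rs}\omega_r,\qquad \alpha_s^\vee(\omega_r)=\begin{cases}1&r=s,\\0&r\neq s,\end{cases}\qquad \alpha_s^\vee(z_r)=0 .$$
The formula $s(\lambda)=\lambda-\alpha_s^\vee(\lambda)\alpha_s$ makes $V$ a realization of $W$. Indeed, the vanishing of $[m]$ implies that $1+st+\dots+(st)^{m-1}$ kills $\alpha_s$ and $\alpha_t$, and so $(st)^m$ acts trivially.

Let $R$ be the symmetric algebra of $V$, with $V$ in degree 2. Let $\mathfrak m$ be the ideal generated by $V$, let $Q$ be the fraction field, and put $\partial_s f=(f-sf)/\alpha_s$.

Set $B_s=R\otimes_{R^s}R(1)$. For a word $\underline x=s_1\cdots s_n$, set $B_{\underline x}=B_{s_1}\cdots B_{s_n}$, where juxtaposition means $\otimes_R$. Let $\mathcal B$ be Abe's category [1] of direct summands of sums of shifts of the $B_{\underline x}$. Each object $M$ carries a decomposition $M\otimes_RQ=\bigoplus_{x\in W}M_Q^x$, and morphisms preserve it. We allow morphisms of any degree.

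An *elementary morphism* is one of the following, tensored on each side with an identity:

- a dot, $B_s\to R$ or $R\to B_s$;
- a trivalent vertex, $B_sB_s\to B_s$ or $B_s\to B_sB_s$;
- a degree zero *braid morphism* between the two alternating words of length $m(s,t)<\infty$.

To each subexpression of $\underline x$ with product $y$, Libedinsky's construction [17] attaches a *light leaf* $L:B_{\underline x}\to B_{\underline y}$, where $\underline y$ is a fixed reduced expression for $y$. It is a composite of elementary morphisms, none of which lengthens the word. We write $\overline L$ for its reflection.

The intermediate reduced expressions and braid moves in this construction may be chosen freely. We perform no braid move on an initial segment that is reduced and entirely retained, unless the next step requires one. Thus:

$(*)$ *if $\underline x$ is reduced and its product is not $y$, then every light leaf $B_{\underline x}\to B_{\underline y}$ begins with a dot.*

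**Theorem 1.2.2** (Abe).

1. *The category $\mathcal B$ is Krull–Schmidt. Its split Grothendieck ring is $\mathcal H$, with $[B_s]=C'_s$ and with shifts acting by powers of $v$. Every class $[M]$ is an $\mathbb N[v,v^{-1}]$-combination of the $\widetilde T_x$.*
2. *Up to shift, the indecomposable objects are certain $B_w$, $w\in W$. The class $[B_w]$ is bar-invariant and lies in $\widetilde T_w+\sum_{x<w}\mathcal A\widetilde T_x$. For a reduced expression $\underline w$, the object $B_{\underline w}$ is the sum of $B_w$ and shifts of objects $B_x$ with $x<w$.*
3. *Suppose that $[M]=\sum h_x\widetilde T_x$ and $[M']=\sum h'_x\widetilde T_x$ are bar-invariant. Then the morphisms $M\to M'$ form a graded free left $R$-module. The number of generators of degree $i$ is the coefficient of $v^{-i}$ in $\sum h_xh'_x$.*
4. *The double leaves $\overline{L'}\circ L$, where $L$ and $L'$ are light leaves from $B_{\underline x}$ and $B_{\underline x'}$ with a common target, form a left $R$-basis of the morphisms $B_{\underline x}\to B_{\underline x'}$.*

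*Proof.* See [1, §§3–5]. The assumption made there holds by [2, Theorem 1.2]. ∎

**Definition 1.2.3.** If $k$ has characteristic 2, then $\{[B_w]:w\in W\}$ is the *2-canonical basis* of $\mathcal H$ for the given Cartan matrix. Its cells are the *2-cells* (see [14], [15]).

Let $\underline w$ be a reduced expression for $w$. An endomorphism $h$ of $B_{\underline w}$ acts on the line $(B_{\underline w})_Q^w$ by a scalar $\phi(h)$. The map $\phi$ is multiplicative and left $R$-linear. It vanishes on morphisms that factor through shorter words. By Theorem 1.2.2(4), its values lie in $R$.

**Lemma 1.2.4.** *The multiplicity of $B_w(i)$ in an object $M$ is the rank of the $k$-valued pairing $(g,f)\mapsto\phi(gf)$ between degree zero morphisms $g:M\to B_{\underline w}(i)$ and $f:B_{\underline w}(i)\to M$. In particular, no shift of $B_w$ is a summand of $M$ if and only if $\phi(h)\in\mathfrak m$ for every $h$ that factors through $M$.*

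*Proof.* The other summands of $B_{\underline w}$ have zero $w$-component, so we may replace $B_{\underline w}$ by $B_w$. The degree zero endomorphisms of $B_w$ form a local algebra, and $\phi$ is its residue map. The pairing is additive in $M$. For indecomposable $M$, it has rank one if $M\cong B_w(i)$ and is zero otherwise. ∎

The basis depends only on the Cartan matrix. To see this, let $V'$ be another realization with the same matrix and with nonzero roots and coroots. Both $V$ and $V'$ map to the realization obtained from $V\oplus V'$ by identifying corresponding simple roots. Extension of scalars does not change the above ranks. For a Kac–Moody group we therefore obtain the basis studied in [15].

### 1.3 Descents and rank two

The facts in this subsection are standard. We include proofs because we allow arbitrary Cartan matrices.

**Lemma 1.3.1.** *The classes $[B_w]$ with $sw<w$ form a basis of $\{h\in\mathcal H:C'_sh=\delta h\}$. The same holds on the right.*

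*Proof.* Suppose that $sw<w$, and write $[B_w]=\sum h_x\widetilde T_x$. The coefficient of $[B_w]$ in $C'_s[B_w]$ is $v+h_{sw}$. This is bar-invariant and has nonnegative coefficients, so it lies in $\delta+\mathbb N[v,v^{-1}]$.

The homomorphism $\mathcal H\to\mathbb Z$ sending $v$ and every $\widetilde T_x$ to 1 takes $C'_s$ to 2. It is positive on the class of every nonzero object. Applying it shows that $C'_s[B_w]=\delta[B_w]$.

Conversely, if $C'_sh=\delta h$, then any maximal $x$ in the support of $h$ satisfies $sx<x$. The lemma follows by triangularity. ∎

**Lemma 1.3.2.** *Let $\{s,t\}$ be a finite bond, let $m=m(s,t)$, and let $\underline u=sts\cdots$ have length $m$.*

1. *We have $[B_{w_{st}}]=C'_{w_{st}}$. If $\underline a$ and $\underline b$ are words in $s$ and $t$, then $B_{\underline a}B_{w_{st}}B_{\underline b}$ is a sum of shifts of $B_{w_{st}}$.*
2. *Let $\underline y$ be a word of length $j$ in $s$ and $t$. Every nonzero homogeneous morphism between $B_{\underline y}$ and $B_{w_{st}}$, in either direction, has degree at least $m-j$.*
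3. *The braid morphisms for $\{s,t\}$ factor through $B_{w_{st}}$.*
4. *A degree zero idempotent $e$ of $B_{\underline u}$ with image $B_{w_{st}}$ is a $k$-linear combination of composites of dots and trivalent vertices of colours $s$ and $t$.*

*Proof.* By Lemma 1.3.1, $[B_{w_{st}}]$ is a $\delta$-eigenvector for $C'_s$ and $C'_t$ on both sides. This gives (1).

For (2), apply Theorem 1.2.2(3). The relevant sum is $v^{-m}\delta^j$, because $\widetilde T_x\mapsto v^{\ell(x)}$ is a homomorphism taking $C'_s$ and $C'_t$ to $\delta$.

The class $[B_{\underline u}]$ is $C'_{w_{st}}$ plus an integer combination of elements $C'_y$ with $y<w_{st}$ and $sy<y$. The corresponding statement holds for $tst\cdots$. By Theorem 1.2.2(3), the degree zero morphisms between these two objects form a line. That line contains the composite through $B_{w_{st}}$, which proves (3).

The same formula shows that $B_{\underline u}$ has no endomorphisms of negative degree. Hence $e$ is a $k$-linear combination of double leaves. These can be chosen without braid morphisms, since elements of $\langle s,t\rangle$ other than $w_{st}$ have unique reduced expressions. ∎

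## 2. Diagrams in characteristic 2

From now until Proposition 3.3.2, the field $k$ has characteristic 2. Our aim in this section is Proposition 2.2.2. It says that a diagram without braid vertices for bonds cannot split a fully commutative summand off an object containing $B_{w_{st}}$ as a tensor factor.

### 2.1 An evaluation formula

Let $W^{\rm ra}$ be the right-angled Coxeter group obtained by relabelling every bond with $\infty$. Then $V$ is also a realization of $W^{\rm ra}$. Let $\mathcal D$ be its diagrammatic category [5, §5]; see also [18].

The objects of $\mathcal D$ are words. Its morphisms are linear combinations of isotopy classes of diagrams in a horizontal strip, with edges coloured by $S$. The vertices are dots, one-coloured trivalent vertices, and crossings of two distinct commuting colours. Regions may contain boxes labelled by elements of $R$. Edges whose colours form a bond never meet.

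Boxes add and multiply in the evident way. The other defining relations are the following.

- **(R1)** Dots and trivalent vertices of one colour satisfy the unit and associativity relations.
- **(R2)** A vertex may be slid across an edge whose colour is distinct from, and commutes with, the colours at that vertex.
- **(R3)** An edge ending in an empty loop is zero.
- **(R4)** An $s$-edge with a dot at each end equals the box $\alpha_s$.
- **(R5)** An $s$-edge with $f$ on its left equals the same edge with $s(f)$ on its right, plus $\partial_sf$ times the edge broken by two dots.

The double leaves of $W^{\rm ra}$ form bases of the morphism spaces of $\mathcal D$ [5, §6].

There is a monoidal functor $\mathcal D\to\mathcal B$. It is the functor of [1, §5] for $W^{\rm ra}$, followed by coarsening the decompositions along $W^{\rm ra}\to W$. Its image contains all elementary morphisms except possibly the braid morphisms of bonds. We omit this functor from the notation.

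Fix a reduced expression $\underline w=s_1\cdots s_n$ in $W$, and let $D$ be a diagram from $\underline w$ to itself. Let $\Gamma_s$ be the plane graph formed by the $s$-edges of $D$. A *component* of $D$ is a connected component of some $\Gamma_s$. It is *closed* if it misses the boundary of the strip.

We call $D$ *straight* if, for each $i$, the $i$-th bottom point and the $i$-th top point lie on one component $C_i$, and $C_1,\dots,C_n$ are distinct.

For a point $P\notin\Gamma_s$, let $y_s(P)\in H^1(\Gamma_s;\mathbb F_2)$ send a cycle to its winding number about $P$ modulo 2. This class depends only on the face of $\Gamma_s$ that contains $P$, and it is zero for the unbounded face. The classes of the bounded faces form a basis of $H^1(\Gamma_s;\mathbb F_2)$.

Let $E_D$ be the exterior algebra of $\bigoplus_sH^1(\Gamma_s;k)$. Since $k$ has characteristic 2, this algebra is commutative. Its top exterior power has a canonical generator, the product of any $\mathbb F_2$-basis. We write $\int$ for the coefficient of this generator.

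Let $\Lambda_{\underline w}$ be the quotient of $R$ by the ideal generated by all $\omega_s$, all $z_s^2$, and those $z_s$ for which $s$ occurs in $\underline w$. A point $P$ off the edges of $D$ determines a ring homomorphism
$$\varepsilon_P:R\to\Lambda_{\underline w}\otimes E_D,\qquad \omega_s\mapsto y_s(P),\quad z_s\mapsto z_s .$$

Because $a_{ss}=2=0$, the entry $a_{rs}$ vanishes unless $\{r,s\}$ is a bond. For a component $C$ of colour $s$, the element
$$N_C=z_s+\sum_r a_{rs}\,y_r(P)\qquad(P\in C)$$
is therefore well defined and independent of $P$. It equals $\varepsilon_P(\alpha_s)$ for points $P$ beside $C$. We shall use the two facts
$$N_C^2=0,\qquad\qquad N_C=0\ \text{ if $C$ is not closed.}\tag{1}$$

**Definition 2.1.1.** If $D$ is not straight, put $G(D)=0$. If $D$ is straight, put
$$G(D)=\int\ \prod_{C\text{ closed}}N_C\prod_{\text{boxes}}\varepsilon_P(f)\ \in\ \Lambda_{\underline w},$$
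where a box labelled $f$ at the point $P$ contributes the factor $\varepsilon_P(f)$.

**Proposition 2.1.2.** *The image of $\phi(D)$ in $\Lambda_{\underline w}$ is $G(D)$.*

*Proof.* We first show that $G$ respects the relations of $\mathcal D$.

Isotopies and the moves (R1) and (R2) preserve the components, their boundary points, the cycle spaces, and the winding numbers that enter the definition. In (R3), the loop bounds a face whose class occurs in no factor of the integrand, so the integral is zero. Relation (R4) is built into the definition of $N_C$.

By the twisted Leibniz rule, it is enough to check (R5) for the basis vectors of $V$. For a basis vector other than $\omega_s$, the two sides agree at once.

Consider $\omega_s$. Let $D$ be the diagram without this box, and let $\Phi$ be its integrand. Let $\gamma$ be the edge in question, let $C$ be its component, and let $D^b$ be the diagram with $\gamma$ broken. Let $\eta$ be the sum of the classes $y_s$ on the two sides of $\gamma$. Then $\eta$ sends a cycle to the coefficient of $\gamma$ in it. We must prove that
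$$G(D^b)=\int(\eta+N_C)\,\Phi,\tag{2}$$
where the right side is read as zero if $D$ is not straight.

*Case 1: $\gamma$ lies on a cycle.* Breaking $\gamma$ does not change the components, and it replaces the cycle space by the kernel of $\eta$. Hence $\int\eta\Phi$ is the integral that defines $G(D^b)$. Also $N_C\Phi=0$ by (1), because $N_C$ is either zero or already a factor of $\Phi$.

*Case 2: breaking $\gamma$ splits $C$ into two parts, at least one of them closed.* Here $\eta=0$, and $D^b$ is straight exactly when $D$ is. The integrand of $D^b$ is $N_C\Phi$, so (2) holds.

*Case 3: breaking $\gamma$ splits $C$ into two parts that both meet the boundary.* Now $\eta=N_C=0$, so we must show that $D^b$ is not straight. If it were, the two parts would be $C_h$ and $C_i$ for some $h<i$ with $s_h=s_i=s$. Since $\underline w$ is reduced, there is an $l$ with $h<l<i$ such that $\{s,s_l\}$ is a bond. A path in $C_l$ from bottom to top separates the $h$-th and $i$-th bottom points. But $C$ contains both points and cannot meet this path, a contradiction.

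Thus $G$ is a linear map on $\operatorname{End}_{\mathcal D}(\underline w)$. This space is spanned by the identity diagram with a box on its left, together with diagrams that factor through shorter words. The proposition is clear for diagrams of the first kind. A diagram of the second kind is not straight, since some horizontal line meets fewer than $n$ of its edges. Both $G$ and $\phi$ vanish on it. ∎

**Corollary 2.1.3.** *Let $D$ be a straight diagram without boxes. Form a matrix with a row for each closed component and a column for each bounded face of each $\Gamma_r$. The entry for a component $C$ of colour $s$ and a face $F$ of $\Gamma_r$ is $a_{rs}$ if $C\subset F$, and is zero otherwise. The constant term of $\phi(D)$ is the determinant of this matrix if it is square, and is zero if it is not.*

*Proof.* Set every $z_s$ equal to zero in Proposition 2.1.2. ∎

We denote this constant term by $\det(D)$. If $D$ is not straight, we put $\det(D)=0$.

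### 2.2 Diagrams containing a dihedral idempotent

Fix a finite bond $\{s,t\}$, and let $m$, $\underline u$ and $e$ be as in Lemma 1.3.2. By part (4) of that lemma, $e=\sum_T\kappa_TT$. Here $\kappa_T\in k$, and each $T$ is a diagram in the colours $s$ and $t$ without boxes.

Let $f:\underline w\to\underline a\,\underline u\,\underline b$ and $g:\underline a\,\underline u\,\underline b\to\underline w$ be diagrams, where $\underline a$ and $\underline b$ are arbitrary words. Put
$$D[T]=g\circ(1\otimes T\otimes1)\circ f,$$
and let $\Delta$ be the rectangle occupied by $T$.

Let $\Gamma'[T]$ be the union of the components of $D[T]$ that meet $\Delta$. It involves only the colours $s$ and $t$. Let $\Gamma''$ be the union of the other components. Neither $\Gamma''$ nor the part of $\Gamma'[T]$ outside $\Delta$ depends on $T$.

**Lemma 2.2.1.** *Suppose that $w\in W_c$ and that $D[T]$ is straight for some $T$. Let $\underline w'$ be the subword of $\underline w$ formed by those $s_i$ for which $C_i$ meets $\Delta$. Then $\underline w'$ is an alternating word in $s$ and $t$ of length at most $m-1$.*

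*Proof.* Let $K$ be the set of indices in question. For $i\notin K$, choose a simple path $\gamma_i$ in $C_i$ from bottom to top. This path misses $\Delta$. Put $i$ in $K^-$ if $\gamma_i$ passes to the left of $\Delta$, and in $K^+$ otherwise.

Suppose that $h<i$, and that $s_h$ and $s_i$ are equal or form a bond. Then $C_h$ and $C_i$ are disjoint. If $i\in K^-$, then $C_h$ lies to the left of $\gamma_i$, and so $h\in K^-$. Symmetrically, $h\in K^+$ implies $i\in K^+$.

It follows that commutations transform $\underline w$ into the concatenation of its subwords on $K^-$, $K$ and $K^+$, in that order. So $\underline w'$ is a consecutive subword of a reduced expression for $w$. Its letters are $s$ and $t$, and $w$ is not complex. The lemma follows. ∎

**Proposition 2.2.2.** *If $w\in W_c$, then $\phi\bigl(g\circ(1\otimes e\otimes1)\circ f\bigr)\in\mathfrak m$.*

*Proof.* By Proposition 2.1.2, it suffices to prove that $\sum_T\kappa_TG(D[T])=0$. We may assume that some $D[T]$ is straight. Let $\underline w'$ be the word of Lemma 2.2.1, and let $j\le m-1$ be its length.

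For every $T$, the graph $\Gamma'[T]$ is itself a diagram $D'[T]$ from $\underline w'$ to $\underline w'$. Moreover, $D[T]$ is straight if and only if $D'[T]$ is. We shall express $G(D[T])$ in terms of $D'[T]$.

The cohomology of each colour is the direct sum of the contributions from $\Gamma'[T]$ and $\Gamma''$. Accordingly,
$$E_{D[T]}=E''\otimes E_{D'[T]},\qquad y_r=y''_r+y'_r,\qquad \textstyle\int=\int''\int'.$$
Put $Z=\Lambda_{\underline w}\otimes E''$; this algebra does not depend on $T$. For $r\in\{s,t\}$, define
$$\zeta_r=z_r+\sum_{r'\in S}a_{r'r}\,y''_{r'}(\Delta)\in Z .$$
Then $\zeta_r^2=0$.

If $r$ occurs in $\underline w'$, then $\zeta_r=0$. Indeed, $z_r=0$ in $\Lambda_{\underline w}$. Also, an $r$-coloured path joins $\Delta$ to the boundary, so $y''_{r'}(\Delta)=0$ whenever $\{r,r'\}$ is a bond.

Let $\Lambda'$ be the subalgebra of $\Lambda_{\underline w'}$ generated by $z_s$ and $z_t$. We have just shown that $z_r\mapsto\zeta_r$ defines a homomorphism $\zeta:\Lambda'\to Z$.

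Let $C$ be a component of $\Gamma'[T]$ of colour $r$. The set $C\cup\Delta$ is connected. It misses every component of $\Gamma''$ whose colour forms a bond with $r$. Hence
$$N_C=\zeta_r+\sum_{r'\in\{s,t\}}a_{r'r}\,y'_{r'}(P)\qquad(P\in C).$$
This is the image under $\zeta\otimes1$ of the element $N_C$ computed in $D'[T]$.

The remaining factors of the integrand come from the boxes and from the closed components of $\Gamma''$. Choose a point off $\Gamma'[T]$ on each such component. Each remaining factor is then a polynomial over $Z$ in $y'_s(P)$ and $y'_t(P)$, for a point $P$ outside $\Delta$. Neither the point nor the polynomial depends on $T$.

Expand the product of these factors in monomials. Each monomial is the contribution of some boxes labelled $\omega_s$ and $\omega_t$, placed outside $\Delta$. We obtain
$$G(D[T])=\sum_\nu\int''\lambda_\nu\,\zeta\bigl(G(D'_\nu[T])\bigr).\tag{3}$$
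Here $\lambda_\nu\in Z$, and $D'_\nu[T]$ is $D'[T]$ with such boxes added. The $\lambda_\nu$ and the boxes are independent of $T$, and each $G(D'_\nu[T])$ lies in $\Lambda'$.

Fix $\nu$, and put $h=\sum_T\kappa_TD'_\nu[T]$. This endomorphism of $B_{\underline w'}$ factors through $B_{\underline a'}B_{w_{st}}B_{\underline b'}$ for some words $\underline a'$ and $\underline b'$ in $s$ and $t$. By Lemma 1.3.2(1), it is a sum of composites $B_{\underline w'}\to B_{w_{st}}\to B_{\underline w'}$. By Lemma 1.3.2(2), we get $\phi(h)\in\mathfrak m^{m-j}$.

By Proposition 2.1.2, the element $G(h)\in\Lambda'$ therefore has only terms of degree at least $m-j$ in the variables $z_s$ and $z_t$. But $\Lambda'$ is an exterior algebra on $2-\min(j,2)$ generators. Since $m\ge3$ and $j\le m-1$, we have
$$m-j>2-\min(j,2).$$
Hence $G(h)=0$ for every $\nu$, and (3) completes the proof. ∎

## 3. The projection property

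### 3.1 Arbitrary Coxeter graphs

Call an object of $\mathcal B$ *complex* if it is a sum of shifts of objects $B_z$ with $z\notin W_c$.

**Proposition 3.1.1.** *For every finite bond $\{s,t\}$ and all words $\underline a$ and $\underline b$, the object $M=B_{\underline a}B_{w_{st}}B_{\underline b}$ is complex.*

*Proof.* Let $\underline x=\underline a\,\underline u\,\underline b$. We use induction on the length $n$ of $\underline x$, for all finite bonds at once.

Suppose first that $\underline x$ is reduced, and that a shift of $B_w$ is a summand of $M$ for some $w\in W_c$. By Lemma 1.2.4, there are morphisms $f:B_{\underline w}\to B_{\underline x}$ and $g:B_{\underline x}\to B_{\underline w}$ such that
$$\phi\bigl(g\circ(1\otimes e\otimes1)\circ f\bigr)\notin\mathfrak m .$$
Expand $f$ and $g$ in double leaves. Those that pass through an element $y<w$ contribute zero. We may therefore assume that $g=L$ and $f=\overline{L'}$ for light leaves $L,L':B_{\underline x}\to B_{\underline w}$.

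The product of $\underline x$ is complex, so it differs from $w$. By $(*)$, every braid morphism in $L$ or $L'$ acts on a word of length less than $n$.

Suppose that one of these braid morphisms belongs to a bond. By Lemma 1.3.2(3) and the inductive hypothesis, the whole composite then factors through a complex object. This contradicts Lemma 1.2.4. So $L$ and $L'$ both come from $\mathcal D$, and this contradicts Proposition 2.2.2. Hence $M$ is complex.

Now suppose that $\underline x$ is not reduced. One of $\underline a$ and $\underline b$ is nonempty, and by symmetry we may assume that $\underline b=\underline b'r$ with $r\in S$. By induction, $B_{\underline a}B_{w_{st}}B_{\underline b'}$ is a sum of shifts of objects $B_z$ with $z$ complex and $\ell(z)<n$. It suffices to show that each $B_zB_r$ is complex.

If $zr<z$, this follows from Lemma 1.3.1. If $zr>z$, write $z=a'w_{s't'}b''$ with lengths adding, and choose reduced words $\underline a'$ and $\underline b''$. By comparing leading terms, we see that $B_z$ is a summand of $B_{\underline a'}B_{w_{s't'}}B_{\underline b''}$. So $B_zB_r$ is a summand of $B_{\underline a'}B_{w_{s't'}}B_{\underline b''r}$. The underlying word is reduced and has length at most $n$, so this object is complex by what has already been proved. ∎

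We can now prove our main result.

**Theorem 3.1.2.** *Let $X$ be any Coxeter graph. Take the 2-canonical basis attached to any Cartan matrix for $X$ in characteristic 2.*

1. *The kernel of $\theta:\mathcal H\to TL(X)$ is spanned by $\{[B_w]:w\notin W_c\}$.*
2. *The elements $d_w=\theta([B_w])$, $w\in W_c$, form a bar-invariant $\mathcal A$-basis of $TL(X)$. Its structure constants are structure constants of the 2-canonical basis, and they lie in $\mathbb N[v,v^{-1}]$.*
3. *The set $W_c$ is a union of two-sided 2-cells.*

*Proof.* Let $J'$ be the span of the $[B_z]$ with $z\notin W_c$. Each such $B_z$ is a summand of some $B_{\underline a}B_{w_{st}}B_{\underline b}$. By Proposition 3.1.1, the objects $B_rB_z$ and $B_zB_r$ are complex for all $r\in S$. So $J'$ is a two-sided ideal, which proves (3).

By Lemma 1.3.2(1), the ideal $J'$ contains the generators of $J$. Thus $J\subseteq J'$.

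By Theorems 1.1.3 and 1.2.2(2), the $d_w$ are unitriangular with respect to the basis $\{\theta(\widetilde T_w):w\in W_c\}$, and so they form a basis. The span of the $[B_w]$ with $w\in W_c$ is therefore a complement to both $J$ and $J'$. Hence $J=J'$, which proves (1).

Finally, by (1), the coefficient of $d_w$ in $d_xd_y$ is the graded multiplicity of $B_w$ in $B_xB_y$. Bar invariance is inherited from $\mathcal H$. ∎

**Remark 3.1.3.** The morphisms that factor through complex objects form the monoidal ideal of $\mathcal B$ generated by the identities of the objects $B_{w_{st}}$. By the theorem, the quotient category has split Grothendieck ring $TL(X)$. Thus, in characteristic 2, the quotient construction used by Elias [3] in type $A$ works for every Coxeter graph.

### 3.2 Computing the basis

The basis $\{d_w\}$ can be found from the right-angled group alone. Given a word $\underline x=s_1\cdots s_n$ and an element $w\in W_c$, let $\mathcal L_i$ be the set of light leaves $\underline x\to\underline w$ of degree $i$ in $\mathcal D$.

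**Theorem 3.2.1.** *The coefficient of $v^id_w$ in $b_{s_1}\cdots b_{s_n}$ is the rank over $k$ of the matrix*
$$\bigl(\det(L\circ\overline{L'})\bigr)_{L\in\mathcal L_i,\ L'\in\mathcal L_{-i}},$$
*whose entries are the determinants of Corollary 2.1.3.*

*Proof.* By Theorem 3.1.2, the coefficient is the multiplicity of a shift of $B_w$ in $B_{\underline x}$. The sign of the shift is immaterial, by bar invariance. This multiplicity is the rank of the pairing in Lemma 1.2.4.

A double leaf of $\mathcal B$ that contains the braid morphism of a bond factors through a complex object, by Lemma 1.3.2(3) and Proposition 3.1.1. It therefore lies in the radical of the pairing. So we may restrict the pairing to morphisms from $\mathcal D$.

Expand these in the double leaves of $\mathcal D$. Terms that pass through a word shorter than $\underline w$ lie in the radical, and so do terms with coefficient in $\mathfrak m$. The terms that remain give the stated matrix. ∎

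Applied to reduced expressions for elements of $W_c$, the theorem determines the $d_w$ recursively.

**Example 3.2.2.** Let $I$ and $I'$ be disjoint sets of the same size, each consisting of commuting generators. Let $w$ and $w'$ be their products. All light leaves from $\underline w\,\underline w'\underline w$ to $\underline w$ have nonnegative degree, and exactly one has degree zero. The coefficient of $d_w$ in $b_wb_{w'}b_w$ is thus 1 if $\det(a_{st})_{s\in I,\,t\in I'}\neq0$, and is 0 otherwise.

In type $B_2$ we have $a_{st}a_{ts}=0$; say $a_{st}=0$. Then $d_s$ does not occur in $b_sb_tb_s$, whereas $b_sb_tb_s=c_{sts}+c_s$. So $\{d_w\}$ is not always the IC basis.

### 3.3 Types $A$, $D$ and $E$

In simply laced finite type, the 2-canonical basis satisfies the exact analogue of the theorem of Fan and Green.

**Theorem 3.3.1.** *Let $X$ be of type $A_n$, $D_n$ or $E_n$, where any $n\ge6$ is allowed in the last case. Then*
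$$\theta([B_w])=\begin{cases}c_w=b_w&\text{if }w\in W_c,\\ 0&\text{otherwise.}\end{cases}$$
*In particular, the 2-cells contained in $W_c$ are the cells of the monomial basis studied by Fan* [6].

*Proof.* We have $c_w=b_w$ by [10, Theorem 3.6]. In view of Theorem 3.1.2, it remains to prove that $d_w=b_w$ for $w\in W_c$. We use induction on $\ell(w)$.

These graphs are star reducible [9, Theorem 6.3]. This means that each $w\in W_c$ is a product of commuting generators, or has a reduced expression that begins or ends with two noncommuting generators. In the first case, Theorem 1.2.2(3) shows that the degree zero endomorphisms of $B_{\underline w}$ are scalars. So $B_{\underline w}=B_w$ and $d_w=b_w$.

Otherwise, by symmetry, we may assume that $w=sw'$ is reduced, that $tw'<w'$, and that $m(s,t)=3$. Write $b_w=\sum_xn_xd_x$. Then $n_x\in\mathbb N[v,v^{-1}]$ and $n_w=1$.

By Lemma 1.3.1, every $d_x$ that occurs satisfies $b_sd_x=\delta d_x$. Since $b_sb_tb_s=b_s$, this gives $b_sb_td_x=d_x$. Hence each $b_td_x$ is a nonzero combination of the $d$-basis with coefficients in $\mathbb N[v,v^{-1}]$.

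On the other hand, the relation $b_tb_sb_t=b_t$ and the inductive hypothesis give
$$\sum_xn_x\,b_td_x=b_tb_w=b_{w'}=d_{w'} .$$
Summing the coefficients at $v=1$ shows that $\sum_xn_x(1)\le1$. Thus $b_w=d_w$. ∎

We finish by showing that the characteristic cannot be changed. The calculation below is the one behind Braden's example of 2-torsion in type $D_4$; see the appendix to [23], and [15].

**Proposition 3.3.2.** *Suppose that $k$ has characteristic other than 2 and that $X$ has a parabolic subgraph of type $D_4$. Then, for every Cartan matrix over $k$, the ideal $J$ is not spanned by classes $[B_w]$.*

*Proof.* The $\theta([B_w])$ with $w\in W_c$ form a basis of $TL(X)$ in every characteristic. So if $J$ were spanned by classes $[B_w]$, they would be exactly those with $w\notin W_c$.

Let $s_0$ be the branch node, and let $w=s_1s_2s_3$ be the product of its three neighbours in the subgraph. Then $B_{\underline w}=B_w$ and
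$$b_wb_{s_0}b_w=\delta^2b_w=(v^2+2+v^{-2})\,b_w .$$
The unshifted object $B_w$ would therefore have multiplicity 2 in $B_wB_{s_0}B_w$.

For $i=1,2,3$, define $f_i:B_w\to B_wB_{s_0}B_w$ as follows. Split all three strands, place the box $\omega_{s_i}$ between the two copies of $B_w$, and insert an $s_0$-dot there. This morphism has degree zero. We have
$$\phi(\overline{f_j}\circ f_i)=\partial_{s_1}\partial_{s_2}\partial_{s_3}(\omega_{s_i}\omega_{s_j}\alpha_{s_0}).$$
This is zero if $i=j$, and it equals $a_{s_ls_0}$ if $\{i,j,l\}=\{1,2,3\}$.

The resulting $3\times3$ matrix has determinant $2a_{s_1s_0}a_{s_2s_0}a_{s_3s_0}\ne0$. By Lemma 1.2.4 the multiplicity is at least 3, a contradiction. ∎

## References

1. N. Abe, *A bimodule description of the Hecke category*, Compos. Math. **157** (2021), 2133–2159.
2. N. Abe, *A homomorphism between Bott–Samelson bimodules*, arXiv:2012.09414.
3. B. Elias, *A diagrammatic Temperley–Lieb categorification*, arXiv:1003.3416.
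4. B. Elias and G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. **180** (2014), 1089–1136.
5. B. Elias and G. Williamson, *Soergel calculus*, Represent. Theory **20** (2016), 295–374.
6. C.K. Fan, *Structure of a Hecke algebra quotient*, J. Amer. Math. Soc. **10** (1997), 139–167.
7. C.K. Fan and R.M. Green, *Monomials and Temperley–Lieb algebras*, J. Algebra **190** (1997), 498–517.
8. J.J. Graham, *Modular representations of Hecke algebras and related algebras*, Ph.D. thesis, University of Sydney, 1995.
9. R.M. Green, *Star reducible Coxeter groups*, Glasgow Math. J. **48** (2006), 583–609.
10. R.M. Green and J. Losonczy, *Canonical bases for Hecke algebra quotients*, Math. Res. Lett. **6** (1999), 213–222.
11. R.M. Green and J. Losonczy, *A projection property for Kazhdan–Lusztig bases*, Internat. Math. Res. Notices (2000), no. 1, 23–34.
12. R.M. Green and J. Losonczy, *Fully commutative Kazhdan–Lusztig cells*, Ann. Inst. Fourier **51** (2001), 1025–1045.
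13. X. He and G. Williamson, *Soergel calculus and Schubert calculus*, Bull. Inst. Math. Acad. Sin. (N.S.) **13** (2018), 317–350.
14. L.T. Jensen, *The ABC of $p$-cells*, arXiv:1901.02323.
15. L.T. Jensen and G. Williamson, *The $p$-canonical basis for Hecke algebras*, Contemp. Math. **683** (2017), 333–361.
16. D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. **53** (1979), 165–184.
17. N. Libedinsky, *Sur la catégorie des bimodules de Soergel*, J. Algebra **320** (2008), 2675–2694.
18. N. Libedinsky, *Presentation of right-angled Soergel categories by generators and relations*, J. Pure Appl. Algebra **214** (2010), 2265–2278.
19. J. Losonczy, *The Kazhdan–Lusztig basis and the Temperley–Lieb quotient in type $D$*, J. Algebra **233** (2000), 1–15.
20. P. Ozsváth, J. Rasmussen and Z. Szabó, *Odd Khovanov homology*, Algebr. Geom. Topol. **13** (2013), 1465–1488.
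21. J.-Y. Shi, *Fully commutative elements and Kazhdan–Lusztig cells in the finite and affine Coxeter groups*, I and II, Proc. Amer. Math. Soc. **131** (2003), 3371–3378, and **133** (2005), 2525–2531.
22. J.R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. **5** (1996), 353–385.
23. G. Williamson, *Modular intersection cohomology complexes on flag varieties*, with an appendix by T. Braden, Math. Z. **272** (2012), 697–727.
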